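\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\K}{{\cal K}}
\newcommand{\E}{{\cal E}}
\newcommand{\HH}{{\cal H}^{N-1}}
\newcommand{\e}{\epsilon}
\newcommand{\car}{{\bf 1}}
\newcommand{\capa}{{\rm cap}}
\newcommand{\Per}{{\rm Per}}
\newcommand{\dv}{{\rm div}}
\newcommand{\Proof}[1]{\noindent{\bf Proof of #1.}\ }
\newcommand{\QED}{\begin{flushright}QED\end{flushright}}

\begin{document}
\title{On the dissipation of energy along the Bernoulli flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Cardaliaguet and Ley showed that the energy does not increase along the generalized gradient flow of the exterior Bernoulli problem, outside a null set of times and provided the solution is unique and does not fatten. We prove that, for every initial set and between any two times, the maximal and the minimal solutions dissipate energy at least at the rate given by Hadamard's formula. The constant is optimal, equality may fail, and the result is false for non extremal solutions. We deduce that the extremal flows always accumulate at a critical point of the energy.

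\section{Introduction}

This paper deals with the gradient flow of the exterior Bernoulli free boundary problem. Cardaliaguet and Ley \cite{cl07,cl08} studied it as a model for the level-set algorithms of shape optimization \cite{ajt}. A smooth compact source $S\subset\R^N$, $N\ge2$, is given. The energy of a bounded set $\Omega\supset\supset S$ is
$$\E(\Omega)=|\Omega|+\capa(\Omega),\qquad \capa(\Omega)=\int|\nabla u|^2,$$
where the capacity potential $u$ is harmonic in $\Omega\setminus S$, equals $1$ on $S$ and vanishes outside $\Omega$. The flow moves $\partial\Omega(t)$ with normal velocity
\begin{equation}\label{law}
V=-1+|\nabla u|^2 .
\end{equation}
As long as the evolution is smooth, Hadamard's formula gives
\begin{equation}\label{had}
\frac{d}{dt}\E(\Omega(t))=-\int_{\partial\Omega(t)}\big(|\nabla u|^2-1\big)^2 .
\end{equation}

Singularities do appear, and the flow is continued past them as a viscosity solution \cite{cl07}. Each initial set has a maximal solution $\K^+$ and a minimal one $\K^-$, which may differ. These objects are defined by comparison with smooth sets, and one would like to know how much of (\ref{had}) they retain.

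To our knowledge the best answer so far is Theorem 6.1 of \cite{cl08}. It assumes that the initial set is open with negligible boundary, that the solution is unique and that $|\K^+\setminus\K^-|=0$. It concludes that $t\mapsto\E(\K^+(t))$ is non increasing on a set of times of full measure, and gives no rate. Its proof adapts the minimizing movements of Almgren, Taylor and Wang \cite{atw} and of Chambolle \cite{ch}.

The law (\ref{law}) also appears, with a volume constraint, in a model of quasi-static droplets. For that model Grunewald and Kim \cite{gk} built weak solutions by a regularized variational scheme. Feldman and Kim \cite{fk} obtained convergence to equilibrium for a class of star-shaped drops, and noted that their solutions are not regular enough to justify the formal dissipation computation. More is known for the mean curvature motion: almost every level set of the viscosity solution satisfies the sharp dissipation inequality, see Evans and Spruck \cite{es} and Laux and Ullrich \cite{lu}.

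We prove (Theorem \ref{main}) that for {\em every} initial set, for $\K=\K^+$ as well as $\K=\K^-$, the set $\K(t)$ has finite perimeter for almost every $t$, and
\begin{equation}\label{edi}
\E(\K(t))+\int_s^t\!\!\int_{\partial^*\K(\tau)}\big(|\nabla u(\tau)|^2-1\big)^2\,d\HH d\tau\le\E(\K(s))
\qquad\mbox{for all }0\le s\le t .
\end{equation}
Here $\partial^*$ is the reduced boundary, and $|\nabla u(\tau)|$ is the slope of the capacity potential, which exists at almost every point of it. Thus all the hypotheses of \cite{cl08} are removed, no time is excluded, and the rate is that of (\ref{had}). As a consequence, $\K(t)$ converges along a sequence of times to a weak solution of the Bernoulli problem (Theorem \ref{long}).

Radial examples (Proposition \ref{ex}) show that (\ref{edi}) is the right statement. The constant $1$ in front of the integral is optimal. The inequality can be strict even when the solution is unique and starts from a smooth set. Moreover, a smooth set may fatten and admit a non extremal solution whose energy increases.

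Our proof does not use minimizing movements. We penalize the Dirichlet condition, as in fictitious domain methods \cite{abf}, and let a Lipschitz density evolve by a nonlocal eikonal equation, of the kind met in dislocation dynamics \cite{acm}. This motion satisfies an exact energy identity. Arguing as Barles and Souganidis \cite{bs}, and using the inclusion principle of \cite{cl07}, we tune it so that it converges, with its energy and at every time, to either extremal solution. Abedin, Feldman and Stinson \cite{afs} recently used a similar combination of approximation and comparison, with a different flow, for the extremal solutions of the stationary problem.

It then remains, as in the scheme of Sandier and Serfaty \cite{ss}, to show that the dissipation is lower semicontinuous. This is the main difficulty, because $q\mapsto(q^2-1)^2$ is not convex and the perimeters need not converge. After a blow-up in the manner of Fonseca and M\"uller \cite{fm}, we replace the density by its monotone envelope in the normal direction: from above if the limit slope is less than $1$, and from below if it is greater. In both cases the maximum principle and Rellich's identity give an inequality with the right sign.

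Section \ref{sdef} recalls the generalized flow, and Section \ref{scap} defines the boundary slope. The penalized motions are built in Section \ref{spen} and their limits are identified in Section \ref{svis}. Section \ref{slsc} contains the semicontinuity result and Section \ref{smain} the proof of (\ref{edi}). The last two sections treat the asymptotic behaviour and the examples.

\section{The generalized flow: definitions and known results}\label{sdef}

We write $B(x,r)$ for the open ball, $d_K$ for the distance to $K$, and $S_\delta=\{d_S\le\delta\}$. The source $S$ is the closure of a nonempty bounded open set with ${\cal C}^2$ boundary. We denote by ${\cal D}$ the family of bounded sets whose interior contains $S$. If $D\in{\cal D}$ has a ${\cal C}^2$ boundary and potential $u_D$, and if $\lambda>0$, we set
$$h_\lambda(x,D)=-1+\lambda|\nabla u_D(x)|^2,\qquad x\in\partial D .$$

The following notions come from \cite{cl07}. A {\em tube} is a set $\K\subset\R^+\times\R^N$ which is bounded over bounded time intervals. Its slices are denoted by $\K(t)$, and the closure of its complement by $\widehat\K$. A set $\K$ is {\em left lower semicontinuous} if $d_{\K(s)}(x)\to0$ as $s\to t^-$, for all $t>0$ and $x\in\K(t)$. A {\em regular tube} $\Sigma$, possibly defined only locally in time, has a ${\cal C}^2$ boundary whose outward normal $(\nu_t,\nu_x)$ satisfies $\nu_x\ne0$. Its velocity is $V^\Sigma=-\nu_t/|\nu_x|$.

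\begin{Definition}
Let $\K$ be a tube with slices in ${\cal D}$. Below, $\Sigma$ is any regular tube and $(t,x)$ any point of $\partial\Sigma$ with $t>0$ and $\Sigma(t)\in{\cal D}$.
\begin{enumerate}
\item $\K$ is a subsolution of $V=h_\lambda$ if it is left lower semicontinuous and $V^\Sigma_{(t,x)}\le h_\lambda(x,\Sigma(t))$ whenever $\K\subset\Sigma$ and $(t,x)\in\K$. It starts from $K_0$ if $\overline\K(0)\subset\overline{K_0}$.
\item $\K$ is a supersolution if $\widehat\K$ is left lower semicontinuous and $V^\Sigma_{(t,x)}\ge h_\lambda(x,\Sigma(t))$ whenever $\Sigma\subset\K$ and $(t,x)\in\widehat\K$. It starts from $K_0$ if $\widehat\K(0)\subset\overline{\R^N\setminus K_0}$.
\item A solution is both a subsolution and a supersolution.
\end{enumerate}
\end{Definition}

We need two results from \cite[Section 4]{cl07}.

\begin{Theorem}[Cardaliaguet and Ley]\label{CL}\ 
\begin{enumerate}
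\item For each $K_0\in{\cal D}$, the equation $V=h_1$ has a closed solution $\K^+$ and an open solution $\K^-$ starting from $K_0$, with the following properties: $\K^+$ contains every closed subsolution starting from $K_0$, and $\K^-$ lies in every open supersolution starting from $K_0$.
\item Let $0<\lambda_1<\lambda_2$, let $\K_1$ be a closed subsolution of $V=h_{\lambda_1}$ and $\K_2$ an open supersolution of $V=h_{\lambda_2}$. If $\K_1(0)\subset\K_2(0)$, then $\K_1\subset\K_2$.
\end{enumerate}
\end{Theorem}

We call $\K^+$ and $\K^-$ the {\em extremal} solutions.

\section{Capacity and boundary slope}\label{scap}

For a compact set $E$, let $H^1_0(E)$ be the space of those $v\in H^1(\R^N)$ which vanish a.e.\ outside $E$. For $E\in{\cal D}$, open or compact, we set
$$\capa(E)=\min\Big\{\int|\nabla v|^2\ :\ v\in H^1_0(E),\ v=1\mbox{ on }S\Big\},\qquad\E(E)=|E|+\capa(E).$$
The unique minimizer $u_E$ is the potential of $E$. By weak compactness, the capacity of a compact set is the supremum of the capacities of its bounded open neighborhoods. So this is the energy used in \cite{cl08}.

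Let now $E$ have finite perimeter, with inner normal $n$, and let $\mu$ be a nonnegative Radon measure. By the theorems of Besicovitch and De Giorgi \cite[Theorems 2.22 and 3.59]{afp}, at $\HH$-a.e.\ $x\in\partial^*E$ the sets $(E-x)/r$ converge in $L^1_{loc}$ to $\{y\cdot n(x)>0\}$, and
\begin{equation}\label{bes}
r^{1-N}\mu(x+r\,\cdot)\rightharpoonup\theta_\mu(x)\,\HH\llcorner n(x)^\perp\qquad\mbox{as }r\to0 .
\end{equation}
Here $\theta_\mu$ is the density of the absolutely continuous part of $\mu$ with respect to $\HH\llcorner\partial^*E$.

\begin{Lemma}\label{slope}
Let $E$ be a set of finite perimeter containing a neighborhood of $S$. Let $u\ge0$ be subharmonic in $\R^N\setminus S$ and vanish a.e.\ outside $E$. Then, for $\HH$-a.e.\ $x\in\partial^*E$,
$$u(x+ry)/r\to\theta_{\Delta u}(x)\,(y\cdot n(x))_+\qquad\mbox{in }L^1_{loc}\mbox{ as }r\to0.$$
\end{Lemma}

On $\partial^*E$ we shall write $|\nabla u|$ for $\theta_{\Delta u}$. This is the usual slope in the smooth case.\medskip

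\Proof{Lemma \ref{slope}} Take $x$ as in (\ref{bes}) with $\mu=\Delta u$, and set $u_r(y)=u(x+ry)/r$. Fix $L>0$. In $B(0,2L)$ we write $u_r=H_r-G_r$, where $G_r$ is the Green potential of $\Delta u_r$ and $H_r\ge0$ is harmonic. By (\ref{bes}), $G_r$ is bounded in $L^1$. For small $r$ we have $u_r=0$, that is $H_r=G_r$, on at least a third of $B(0,L)$. By Harnack's inequality $H_r$, and hence $u_r$, is bounded in $B(0,L)$.

Thus $(u_r)$ is relatively compact in $L^1_{loc}$. Any limit differs from $\theta_{\Delta u}(x)(y\cdot n(x))_+$ by an entire harmonic function. This function vanishes in a half-space, so it is zero.
\QED

\section{The penalized motions}\label{spen}

We fix $K_0\in{\cal D}$. The source is a union of closed balls of some common radius $r_S>0$. Choose $0<\delta_0\le\min(r_S,2^{-N-1})$ with $S_{2\delta_0}\subset{\rm int}\,K_0$, and $R_0$ with $K_0\subset B(0,R_0-1)$. Set
$$R_1=R_0+2^{N+2},\qquad U=B(0,R_1+1).$$
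From now on $\e\in(0,1)$ and $\lambda\in[1/2,2]$.

For a continuous function $\rho:\R^N\to[0,1]$ we put $W=\e^{-2}(1-\rho)$ and
$$\capa_\e(\rho)=\min\Big\{\int|\nabla v|^2+Wv^2\ :\ v\in H^1_0(U),\ v=1\mbox{ on }S\Big\}.$$
The minimizer $u=u[\rho]$, extended by $0$, takes values in $[0,1]$ and solves $\Delta u=Wu$ in $U\setminus S$. It is a subsolution of this equation in $\R^N\setminus S$ and a supersolution in $U$. If $g$ is Lipschitz and $g(0)=0$, the test function $g(u)-g(1)u$ gives
\begin{equation}\label{test}
\int g'(u)|\nabla u|^2+Wu\,g(u)=g(1)\,\capa_\e(\rho).
\end{equation}

We define the penalized velocity, energy and dissipation by
$$c[\rho]=-1+\lambda\frac{u^2}{\e^2},\qquad \E_\e(\rho)=\int\rho+\lambda\,\capa_\e(\rho),\qquad I(\rho)=\int c[\rho]^2|\nabla\rho| .$$
When $\rho$ is the indicator of a smooth set, $u$ decays at rate $1/\e$ outside it, so that $u/\e$ plays the role of $|\nabla u|$.

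An {\em admissible datum} is a Lipschitz function $\rho_0:\R^N\to[0,1]$ which equals $1$ near $S_{\delta_0}$ and is supported in $B(0,R_0)$.

\begin{Lemma}\label{exist}
For each admissible datum there is a locally Lipschitz viscosity solution $\rho:\R^+\times\R^N\to[0,1]$ of
$$\partial_t\rho=c[\rho(t)]\,|\nabla\rho|,\qquad\rho(0)=\rho_0 .$$
Its slices have compact support, and
\begin{equation}\label{ide}
\E_\e(\rho(t))+\int_s^tI(\rho(\tau))\,d\tau=\E_\e(\rho(s))\qquad\mbox{for all }0\le s\le t .
\end{equation}
\end{Lemma}

We call $\rho$ a {\em penalized motion}.\medskip

\Proof{Lemma \ref{exist}} The constants here depend on $\e$ and $\rho_0$. By the $W^{2,p}$ estimates and the maximum principle, $c[\sigma]$ is bounded and Lipschitz uniformly in $\sigma$, and $\|c[\sigma]-c[\sigma']\|_\infty\le C\|\sigma-\sigma'\|_\infty$.

Given a uniformly continuous $\sigma:[0,T]\times\R^N\to[0,1]$, let $\Phi\sigma$ be the viscosity solution of $\partial_t\rho=c[\sigma(t)]|\nabla\rho|$ with datum $\rho_0$. The classical estimates for this equation show that $\Phi\sigma$ takes values in $[0,1]$, is $C_T$-Lipschitz, propagates with finite speed, and satisfies
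$$\|(\Phi\sigma-\Phi\sigma')(t)\|_\infty\le C_T\int_0^t\|(\sigma-\sigma')(\tau)\|_\infty\,d\tau .$$
Picard's iteration gives a unique fixed point for each $T$.

Testing the equations of $u[\rho]$ and $u[\rho']$ with their difference, we find
$$\capa_\e(\rho')-\capa_\e(\rho)=-\e^{-2}\int u[\rho]\,u[\rho']\,(\rho'-\rho).$$
Hence $t\mapsto\E_\e(\rho(t))$ is locally Lipschitz, with derivative $-\int c\,\partial_t\rho$. This equals $-I(\rho(t))$, because the equation holds a.e.
\QED

Next we estimate $u/\e$ on balls.

\begin{Lemma}\label{bar}
Let $u=u[\rho]$, $r,\delta>0$ and $M\ge0$.
\begin{enumerate}
\item Assume that $N\e<r$, $\rho=0$ in $B(y,r)$, $B(y,r+\delta)\cap S=\emptyset$ and $u\le M$ on $\partial B(y,r+\delta)$. Then
$$\frac u\e\le\frac M\delta\,\frac{(1+\delta/r)^{N-1}}{1-N\e/r}\qquad\mbox{in }\overline B(y,r).$$
\item Assume that $\delta\le r/2$, $\rho=1$ in $B(y,r)$, $B(y,r+\delta)\subset U$ and $u\ge M$ on $\partial B(y,r-\delta)$. Then
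$$\frac u\e\ge\frac{M(1-e^{-\delta/\e})}{\e+\delta(1+N\e/r)(1-\delta/r)^{1-N}}\qquad\mbox{on }\partial B(y,r).$$
\end{enumerate}
\end{Lemma}

\Proof{Lemma \ref{bar}} We use ${\cal C}^1$ functions $z$ of $s=|x-y|$.

For the first part, let $k=1/\e-N/r$ and
$$z=e^{k(s^2-r^2)/(2r)}\quad(s\le r),\qquad z=1+k\int_r^s(r/\sigma)^{N-1}d\sigma\quad(s\ge r).$$
Then $\Delta z\le k(k+N/r)z\le\e^{-2}z$ for $s<r$, and $\Delta z=0$ for $s>r$. So $z$ is a supersolution and $u\le Mz/z(r+\delta)$. We conclude because $z(r+\delta)\ge k\delta(1+\delta/r)^{1-N}$.

For the second part, let $k=1/\e+N/r$ and
$$z=e^{-k(s-r)}-e^{-k\delta}\quad(s\ge r),\qquad z=z(r)+k\int_s^r(r/\sigma)^{N-1}d\sigma\quad(s\le r).$$
Now $\Delta z\ge\e^{-2}z$ for $r<s<r+\delta$, and $\Delta z=0$ for $r-\delta<s<r$. So $z$ is a subsolution in the annulus, it vanishes on the outer sphere, and $u\ge Mz/z(r-\delta)$. We conclude because $z(r-\delta)\le1+k\delta(1-\delta/r)^{1-N}$.
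\QED

To a penalized motion we attach the closed subsets of $\R^+\times\R^N$
$$P=\overline{\{\rho>0\}},\qquad Z=\overline{\{\rho<1\}},$$
and we write $c(t,x)=c[\rho(t)](x)$. The equation being geometric, $\car_P$ and $\car_Z$ are viscosity subsolutions of $\partial_tf=c|\nabla f|$ and of $\partial_tf=-c|\nabla f|$ respectively (see \cite{bss}).

We use this fact in the following form. Let $R$ be of class ${\cal C}^1$, $\psi(s,z)=|z-y|-R(s)$, $t>0$ and $x\ne y$. Then
\begin{equation}\label{touch}
\begin{array}{ll}
-R'(t)\le c(t,x)&\mbox{if $\psi$ has a local minimum on $P\cap\{s\le t\}$ at $(t,x)$},\\[2pt]
\phantom{-}R'(t)\ge c(t,x)&\mbox{if $\psi$ has a local minimum on $Z\cap\{s\le t\}$ at $(t,x)$}.
\end{array}
\end{equation}

\begin{Lemma}\label{conf}
If $\e$ is small enough, independently of $\lambda$ and of the admissible datum, the following holds for all $t\ge0$ and $y\in\R^N$.
\begin{enumerate}
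\item $Z(t)\cap S_{\delta_0}=\emptyset$ and $P(t)\subset B(0,R_1)$.
\item The function $t\mapsto d_{Z(t)}(y)+t$ is nondecreasing.
\item If $4N\e\le r\le\delta_0$ and $d_{P(t)}(y)>r$, then $d_{P(t')}(y)>r/2$ for $t\le t'\le t+2^{-2N-4}r^3$.
\end{enumerate}
\end{Lemma}

\Proof{Lemma \ref{conf}} In each case we follow a closed ball $\overline B(y,R(t))$ which is initially disjoint from $Z$ or from $P$. Since $c$ is bounded, a first contact would take place on its boundary. We check that this contradicts (\ref{touch}).

The set $S_{\delta_0}$ is a union of balls $\overline B(y,r_S+\delta_0)$ with $\overline B(y,r_S)\subset S$. Keep such a ball fixed. At a first contact with $Z$, Lemma \ref{bar}.2 with $M=1$ and $\delta=\delta_0$ gives $u/\e\ge2$, hence $c>0$. This is impossible.

Likewise, keep fixed a ball of radius $2^{N+1}$ with $|y|\ge R_1$. At a first contact with $P$, Lemma \ref{bar}.1 with $M=1$ and $\delta=2^{N+1}$ gives $u/\e\le1/2$, hence $c<0$. This proves the first assertion.

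For the second one, use $c\ge-1$ and balls which shrink at any speed larger than $1$.

For the third one, the first assertion shows that $B(y,2r)$ does not meet $S$. On a ball of radius $R\in[r/2,r]$ where $\rho=0$, Lemma \ref{bar}.1 with $M=1$ and $\delta=R$ gives $c<2^{2N+3}r^{-2}$. We let the ball shrink at this speed.
\QED

\section{Penalized motions and viscosity solutions}\label{svis}

Consider a sequence of penalized motions $\rho_j$ with parameters $\e_j\to0$ and $\lambda_j\to\lambda$. All the associated objects carry the index $j$. Let $\K^*$ be the Kuratowski upper limit of the $P_j$, and let $\K_*$ be the complement of the upper limit of the $Z_j$. Clearly $\K_*\subset\K^*$.

\begin{Theorem}\label{visc}
The tube $\K^*$ is a closed subsolution, and $\K_*$ is an open supersolution, of $V=h_\lambda$. Moreover, $\K^*(0)$ and $\widehat{\K_*}(0)$ are the upper limits of the $P_j(0)$ and of the $Z_j(0)$.
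\end{Theorem}

\Proof{Theorem \ref{visc}} By Lemma \ref{conf}.1, both sets are tubes with slices in ${\cal D}$.

Suppose that $d_{\K^*(s)}(x)>r$, with $r\le\delta_0$. Then $d_{P_j(s)}(x)>r$ for large $j$. By Lemma \ref{conf}.3, $x\notin\K^*(t)$ for $s<t<s+2^{-2N-4}r^3$. This gives the left lower semicontinuity of $\K^*$, and the same lemma identifies $\K^*(0)$. For $\widehat{\K_*}$ we use Lemma \ref{conf}.2 instead.

Let $\Sigma\supset\K^*$ be a regular tube touching $\K^*$ at $(t_0,x_0)$, with $t_0>0$. Let $V$ be its velocity at this point, $D=\Sigma(t_0)$, $\nu$ the outward normal to $D$ at $x_0$, and $p>|\nabla u_D(x_0)|$. Set
$$y=x_0+r\nu,\qquad R(t)=r-V(t-t_0)-L(t-t_0)^2.$$
Take $r$ small, and then $L$ large. By Taylor's formula, for $t$ near $t_0$ the balls $\overline B(y,R(t))$ meet $\overline\Sigma$ only at $(t_0,x_0)$. We may also assume that $B(y,2r)$ misses $S$ and that $u_D$ is $p$-Lipschitz there.

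The function $|x-y|-R(t)$ has a strict local minimum on $\K^*$ at $(t_0,x_0)$. Along a subsequence it therefore has local minima on $P_j$ at points $(t_j,x_j)\to(t_0,x_0)$, with $\rho_j(t_j)=0$ in $B(y,r_j)$, where $r_j=|x_j-y|\to r$. By (\ref{touch}),
$$V\le\liminf_j c_j(t_j,x_j).$$

We claim that $u_j(t_j)\le u_D+o(1)$ uniformly. Let $D_\eta$ be the $\eta$-neighborhood of $D$. For large $j$ we have $P_j(t_j)\subset D_{\eta/2}$. Lemma \ref{bar}.1 then shows that $u_j(t_j)\to0$ uniformly outside $D_\eta$. By subharmonicity, $u_j(t_j)\le u_{D_\eta}+o(1)$. Since $D$ is smooth, $u_{D_\eta}\to u_D$ uniformly as $\eta\to0$, and the claim follows.

Hence, for $\delta<r$, we have $u_j(t_j)\le p\delta+o(1)$ on $\partial B(y,r_j+\delta)$. Lemma \ref{bar}.1 gives
$$V\le-1+\lambda p^2(1+\delta/r)^{2N-2}.$$
Letting $\delta\to0$ and then $p\to|\nabla u_D(x_0)|$, we get $V\le h_\lambda(x_0,D)$.

Let now $\Sigma\subset\K_*$ touch $\widehat{\K_*}$ at $(t_0,x_0)$. We take $y=x_0-r\nu$ and $R(t)=r+V(t-t_0)-L(t-t_0)^2$. The same argument provides points $(t_j,x_j)\to(t_0,x_0)$ such that $\rho_j(t_j)=1$ in $B(y,r_j)$ and
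$$V\ge\limsup_j c_j(t_j,x_j).$$
Since $c_j\ge-1$, we are done if $\nabla u_D(x_0)=0$.

Otherwise, let $0<p<|\nabla u_D(x_0)|$. For small $r$ we have $u_D\ge p\,d_{\partial D}$ in $B(y,r)$. If $D'\subset\subset D$ is an inner parallel set, then $\rho_j(t_j)=1$ on $D'$ for large $j$, so that $u_j(t_j)\ge u_{D'}$. Thus $u_j(t_j)\ge u_D-o(1)$ uniformly, and in particular $u_j(t_j)\ge p\delta-o(1)$ on $\partial B(y,r_j-\delta)$. Lemma \ref{bar}.2 gives $V\ge-1+\lambda p^2(1-\delta/r)^{2N-2}$, and we conclude as before.
\QED

We can now select either extremal solution, with no uniqueness assumption.

\begin{Proposition}\label{sel}
Let $\K$ be $\K^+$ or $\K^-$. Set $u(t)=u_{\K(t)}$ and $d(t,\cdot)=d_{\R^N\setminus\K(t)}$. There are penalized motions with $\e_j\to0$ and $\lambda_j\to1$ such that, for every $t\ge0$:
\begin{enumerate}
\item $\rho_j(t)\to\car_{\K(t)}$ in $L^1$, $u_j(t)\to u(t)$ in $H^1$, and $\capa_{\e_j}(\rho_j(t))\to\capa(\K(t))$;
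\item $d_{Z_j(t)}\to d(t,\cdot)$ pointwise, and if $x\in\K(t)$ then $d_{Z_j(t)}(x)\ge\e_j$ for large $j$.
\end{enumerate}
Moreover $\K^+(0)=\overline{K_0}$ and $\K^-(0)={\rm int}\,K_0$.
\end{Proposition}

\Proof{Proposition \ref{sel}} {\it The maximal solution.} For large $j$, take
$$\lambda_j=1+1/j,\qquad\rho_j(0)=\min\big(1,(2-jd_{K_0})_+\big).$$
First fix $j$ and let $\e\to0$ along a sequence. By Theorem \ref{visc}, the lower envelope is an open supersolution of $V=h_{\lambda_j}$ which initially contains $\overline{K_0}$. By Theorem \ref{CL}.2 it contains $\K^+$. By compactness there are $\delta_j\in(0,1)$ and $\e_j\le\delta_j/j$ such that, for this value of $\e$, the set $Z_j$ is at distance at least $\delta_j$ from $\K^+\cap\{t\le j\}$.

Now let $j\to\infty$. The upper envelope is a closed subsolution of $V=h_1$ with initial slice $\overline{K_0}$, so it lies in $\K^+$. In particular $\K^+(0)=\overline{K_0}$.

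Fix $t$ and set $K=\K^+(t)$. For large $j$, $\rho_j(t)$ equals $1$ within distance $\delta_j$ of $K$, and it vanishes outside any given neighborhood of $K$. This gives the $L^1$ convergence and the second assertion.

The function $u_K$ is a competitor with no penalty, so $\capa_{\e_j}(\rho_j(t))\le\capa(K)$. It follows that $\int(1-\rho_j(t))u_j(t)^2\to0$. Hence every weak $H^1$ limit $v$ of $u_j(t)$ belongs to $H^1_0(K)$, and
$$\capa(K)\le\int|\nabla v|^2\le\liminf_j\int|\nabla u_j(t)|^2\le\limsup_j\capa_{\e_j}(\rho_j(t))\le\capa(K).$$
Thus $v=u_K$, the convergence is strong, and the capacities converge.

{\it The minimal solution.} We take
$$\lambda_j=1-1/j,\qquad\rho_j(0)=\min\big(1,(jd_{\R^N\setminus K_0}-1)_+\big).$$
For fixed $j$, the upper envelope as $\e\to0$ lies in $\K^-$, by Theorems \ref{visc} and \ref{CL}.2. So we can choose $\delta_j\in(0,1)$ and $\e_j\le\delta_j/j$ such that $P_j\cap\{t\le j\}$ is at distance at least $\delta_j$ from $\widehat{\K^-}$. As $j\to\infty$, the lower envelope is an open supersolution with initial slice ${\rm int}\,K_0$, so it contains $\K^-$. In particular $\K^-(0)={\rm int}\,K_0$.

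Fix $t$ and set $\Omega=\K^-(t)$. For large $j$, $\rho_j(t)$ is supported in $\Omega$, and $Z_j(t)$ misses any given compact subset of $\Omega$. This gives the $L^1$ convergence and the second assertion. Using competitors in ${\cal C}^\infty_c(\Omega)$, we also get $\limsup_j\capa_{\e_j}(\rho_j(t))\le\capa(\Omega)$.

Let $0\le\xi_j\le1$ be a cut-off function, compactly supported in $\Omega$, equal to $1$ on $P_j(t)$ and with $|\nabla\xi_j|\le2/\delta_j$. Then
$$\int u_j(t)^2\big(|\nabla\xi_j|^2+(1-\xi_j)^2\big)\le5\delta_j^{-2}\e_j^2\,\capa_{\e_j}(\rho_j(t))\to0 .$$
So $\xi_ju_j(t)$ is bounded in $H^1_0(\Omega)$ and has the same weak limits as $u_j(t)$. These limits belong to $H^1_0(\Omega)$, and we conclude as above.
\QED

\section{The dissipation is lower semicontinuous}\label{slsc}

Time plays no role in this section.

\begin{Proposition}\label{lsc}
Let $\e_j\to0$ and $\lambda_j\to1$. Let $\rho_j:\R^N\to[0,1]$ be Lipschitz functions, equal to $1$ on $S_{\delta_0}$ and supported in $B(0,R_1)$. Assume that $\rho_j\to\car_E$ and $u[\rho_j]\to u$ in $L^1$, that $\capa_{\e_j}(\rho_j)\to\kappa<\infty$, and that $I_*=\liminf_jI(\rho_j)<\infty$. Then
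$$\Per(E)\le4(I_*+\kappa)\qquad\mbox{and}\qquad\int_{\partial^*E}\big(|\nabla u|^2-1\big)^2d\HH\le I_* .$$
\end{Proposition}

The essential case is that of a flat limit. We write $x=(x',x_N)$, $\Pi'=(-1,1)^{N-1}$ and $\Pi=\Pi'\times(-1,1)$.

\begin{Lemma}\label{flat}
Let $\e_k>0$, let $\rho_k:(-2,2)^N\to[0,1]$ be Lipschitz, and set $W_k=\e_k^{-2}(1-\rho_k)$. Let $w_k\ge0$ solve $\Delta w_k=W_kw_k$ in $(-2,2)^N$. Assume that, in $L^1_{loc}$,
$$\rho_k\to\car_{\{x_N>0\}},\qquad w_k\to w=Q\,(x_N)_+ ,$$
for some $Q\ge0$. Then, with $c_k=\e_k^{-2}w_k^2-1$,
$$\liminf_k\int_\Pi c_k^2\,|\partial_N\rho_k|\ge(Q^2-1)^2\,|\Pi'| .$$
\end{Lemma}

\Proof{Lemma \ref{flat}} We may assume that $Q\ne1$ and that the lower limit is a limit.\smallskip

{\it Step 1: preliminaries.} The $w_k$ are subharmonic, hence locally bounded, and they converge in $L^2_{loc}$. For any test function $\phi$,
$$\int\phi\,(|\nabla w_k|^2+W_kw_k^2)=\frac12\int w_k^2\Delta\phi\longrightarrow\frac12\int w^2\Delta\phi=\int\phi|\nabla w|^2 .$$
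Therefore $w_k\to w$ in $H^1(\Pi)$ and $\int_\Pi W_kw_k^2\to0$. Along a subsequence, almost every $a\in(-1,1)$ is {\em good}, in the sense that
\begin{equation}\label{good}
\int_{\Pi'\times\{a\}}|w_k-w|^2+|\nabla'w_k|^2+W_kw_k^2+|\rho_k-\car_{\{x_N>0\}}|\longrightarrow0 .
\end{equation}

We shall solve Dirichlet problems $\Delta v=\tilde Wv$ in rectangular boxes, where $\tilde W=\e_k^{-2}(1-\tilde\rho)$ and $\tilde\rho$ is Lipschitz with values in $[0,1]$. The data will belong to $W^{2,p}$ for all $p<\infty$. After subtracting the datum and reflecting oddly across the faces, we see that $v$ is in $W^{2,p}$, hence ${\cal C}^1$, up to the boundary. Multiplying the equation by $2\partial_Nv$ gives Rellich's identity
\begin{equation}\label{rel}
\e_k^{-2}v^2\,\partial_N\tilde\rho=\partial_NT+2\,\dv'(\partial_Nv\,\nabla'v),\qquad T=(\partial_Nv)^2-|\nabla'v|^2-\tilde Wv^2 .
\end{equation}

In each case below, $\tilde\rho$ is a running maximum or minimum of $\rho_k$ along vertical lines, and $0\le\partial_N\tilde\rho\le|\partial_N\rho_k|$. The measure $dm_k=\partial_N\tilde\rho\,dx$ on the box then has mass at most $|\Pi'|$. By the Cauchy--Schwarz inequality,
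\begin{equation}\label{cs}
\int_\Pi c_k^2|\partial_N\rho_k|\ge\frac1{|\Pi'|}\Big(\int|c_k|\,dm_k\Big)^2 .
\end{equation}
So it is enough to show that, with a suitable choice of boxes, $\int|c_k|\,dm_k$ is asymptotically at least $|Q^2-1|\,|\Pi'|$, up to an arbitrarily small error. Fix a nonzero $\zeta\in{\cal C}^\infty_c(\Pi')$ with $0\le\zeta\le1$.\smallskip

{\it Step 2: the case $Q<1$.} Choose $a_k\to0^+$ so slowly that the integrals (\ref{good}) at the levels $-a_k$ still tend to $0$. In the box $\Gamma_k=\Pi'\times(-a_k,1)$, set
$$\tilde\rho(x',x_N)=\max_{-a_k\le s\le x_N}\rho_k(x',s)\ \ge\ \rho_k(x',x_N).$$
Let $v_k$ solve $\Delta v_k=\tilde Wv_k$ in $\Gamma_k$ with $v_k=w_k$ on $\partial\Gamma_k$, and extend it by $w_k$ to $\Pi$. Since $\tilde W\le W_k$, the maximum principle gives $v_k\ge w_k$, and the minimality of $v_k$ gives
$$\int_\Pi|\nabla v_k|^2+\int_{\Gamma_k}\tilde Wv_k^2\le\int_\Pi|\nabla w_k|^2+W_kw_k^2\longrightarrow\int_\Pi|\nabla w|^2 .$$
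If $v$ is a weak limit of $(v_k)$, then $v-w\in H^1_0(\Pi\cap\{x_N>0\})$. As $w$ is harmonic there, $\int|\nabla v|^2=\int|\nabla w|^2+\int|\nabla(v-w)|^2$. Hence $v_k\to w$ strongly in $H^1(\Pi)$, and $\int_{\Gamma_k}\tilde Wv_k^2\to0$.

Let $\phi=\zeta(x')\eta(x_N)$, where $\eta$ is smooth and nonincreasing, equal to $1$ for $x_N\le1/4$ and to $0$ for $x_N\ge1/2$. By (\ref{rel}),
$$\int\phi\,\e_k^{-2}v_k^2\,dm_k=-\int_{\{x_N=-a_k\}}\zeta T-\int_{\Gamma_k}T\,\partial_N\phi-2\int_{\Gamma_k}\partial_Nv_k\,\nabla'v_k\cdot\nabla'\phi .$$
On the bottom face $v_k=w_k$ and $\tilde W=W_k$, so that $-T\le|\nabla'w_k|^2+W_kw_k^2$. The first term is therefore at most $o(1)$. The second one tends to $Q^2\int\zeta$ and the third one to $0$. Moreover, since $\rho_k\le\tilde\rho\le1$,
$$\int\phi\,dm_k=-\int_{\{x_N=-a_k\}}\zeta\rho_k-\int_{\Gamma_k}\tilde\rho\,\partial_N\phi\longrightarrow\int\zeta .$$
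Using $w_k\le v_k$, we obtain
$$\liminf_k\int|c_k|\,dm_k\ge\liminf_k\int\phi\,(1-\e_k^{-2}v_k^2)\,dm_k\ge(1-Q^2)\int\zeta .$$
We conclude by (\ref{cs}), letting $\zeta\uparrow1$.\smallskip

{\it Step 3: the case $Q>1$.} Fix a good level $a>0$. In the box $\Gamma=\Pi'\times(-1,a)$, set
$$\tilde\rho(x',x_N)=\min_{x_N\le s\le a}\rho_k(x',s)\ \le\ \rho_k(x',x_N).$$
Let $v_k$ solve $\Delta v_k=\tilde Wv_k$ in $\Gamma$, with $v_k=\zeta w_k$ on the top face $\Lambda=\Pi'\times\{a\}$ and $v_k=0$ on the other faces. This time $0\le v_k\le w_k$.

Let $\eta(x_N)$ be smooth and nondecreasing, equal to $0$ for $x_N\le-1/2$ and to $1$ for $x_N\ge-1/4$. We multiply (\ref{rel}) by $\eta$ and integrate. There is no lateral term, because $\partial_Nv_k=0$ on the lateral faces. Thus
$$\int\e_k^{-2}w_k^2\,dm_k\ge\int\eta\,\e_k^{-2}v_k^2\,dm_k=\int_\Lambda T-\int_\Gamma T\eta' .$$
By Caccioppoli's inequality, with a cut-off in $x_N$ only, the last integral is at most $C\int_{\Pi\cap\{x_N<0\}}w_k^2=o(1)$ in absolute value. By (\ref{good}),
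$$\int_\Lambda T=\int_\Lambda(\partial_Nv_k)^2-Q^2a^2\int|\nabla\zeta|^2+o(1).$$

It remains to bound the normal derivative from below. The trace of $w_k$ on $\{x_N=0\}$ tends to $0$ in $L^2$, hence so does that of $v_k$. By Green's formula,
\begin{align*}
\int_\Lambda\zeta w_k\,\partial_Nv_k=\int_\Gamma|\nabla v_k|^2+\tilde Wv_k^2
&\ge\frac1a\int_{\Pi'}|v_k(x',a)-v_k(x',0)|^2dx'\\
&=Q^2a\int\zeta^2+o(1).
\end{align*}
Since $\int_\Lambda\zeta^2w_k^2\to Q^2a^2\int\zeta^2$, the Cauchy--Schwarz inequality yields $\int_\Lambda(\partial_Nv_k)^2\ge Q^2\int\zeta^2+o(1)$. Altogether,
$$\liminf_k\int c_k\,dm_k\ge Q^2\int\zeta^2-Q^2a^2\int|\nabla\zeta|^2-|\Pi'| .$$
We conclude by (\ref{cs}), letting $a\to0$ and then $\zeta\uparrow1$.
\QED

\Proof{Proposition \ref{lsc}} We may assume that $I(\rho_j)\to I_*$.

For the perimeter we use a variant of the Modica--Mortola trick \cite{mm}. We drop the index $j$ for a moment and set $q=u[\rho]/\e$. The choice $g(s)=\min(s,\e)$ in (\ref{test}) gives
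\begin{equation}\label{layer}
\int_{\{q<1\}}|\nabla u[\rho]|^2+\int(1-\rho)\,q\min(q,1)=\e\,\capa_\e(\rho).
\end{equation}
Let $\chi=\rho+(1-\rho)\min(1,4q^2)$. By (\ref{layer}), $\|\chi-\rho\|_{L^1}\le4\e\,\capa_\e(\rho)$. Moreover
$$|\nabla\chi|\le\car_{\{q<1/2\}}\Big(|\nabla\rho|+\frac4\e\big(|\nabla u[\rho]|^2+(1-\rho)q^2\big)\Big).$$
Since $|c|\ge1/2$ where $q<1/2$, we get $\int|\nabla\chi|\le4I(\rho)+4\,\capa_\e(\rho)$. The first estimate follows by lower semicontinuity of the total variation.

The limit $u$ is subharmonic outside $S$. It vanishes a.e.\ outside $E$, because $\int(1-\rho_j)u[\rho_j]^2\to0$. So Lemma \ref{slope} applies.

Along a subsequence, the measures $\sigma_j=c[\rho_j]^2|\nabla\rho_j|\,dx$ converge weakly to a measure $\sigma$ of mass at most $I_*$. It is enough to prove that $\theta_\sigma\ge(|\nabla u|^2-1)^2$ at each point $x\in\partial^*E$ where Lemma \ref{slope} holds and where (\ref{bes}) holds for $\sigma$. We may assume that $n(x)$ is the last coordinate vector.

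The equation and the velocity are invariant under the scaling used below. By a diagonal argument we can choose $r_k\to0$ and $j=j(k)\to\infty$ so that
$$\rho_j(x+r_ky),\qquad\sqrt{\lambda_j}\;u[\rho_j](x+r_ky)/r_k,\qquad\e_j/r_k$$
satisfy the assumptions of Lemma \ref{flat} with $Q=|\nabla u|(x)$, and so that
$$\limsup_kr_k^{1-N}\sigma_j(x+r_k\Pi)\le\theta_\sigma(x)\,|\Pi'| .$$
By Lemma \ref{flat}, the left-hand side is at least $(Q^2-1)^2|\Pi'|$.
\QED

\section{The energy is dissipated along the flow}\label{smain}

\begin{Theorem}\label{main}
Let $K_0$ be any bounded set whose interior contains $S$. Let $\K$ be the maximal or the minimal solution of (\ref{law}) starting from $K_0$, and let $u(t)$ be the potential of $\K(t)$. Then $\K(t)$ has finite perimeter for a.e.\ $t$, and for all $0\le s\le t$,
$$\E(\K(t))+\int_s^t\!\!\int_{\partial^*\K(\tau)}\big(|\nabla u(\tau)|^2-1\big)^2d\HH d\tau\le\E(\K(s)),$$
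$$\int_s^t\Per(\K(\tau))\,d\tau\le4(1+t-s)\,\E(\K(s)).$$
In particular $t\mapsto\E(\K(t))$ is non increasing on the whole of $[0,+\infty)$.
\end{Theorem}

\begin{Remark}{\rm The inner integral is a measurable function of $\tau$. Indeed, $\tau\mapsto\car_{\K(\tau)}$ and $\tau\mapsto u(\tau)$ are pointwise limits of continuous $L^1$-valued maps. The slope at $x$ is the limit, as $m\to\infty$, of the ratio of the masses which $\Delta u(\tau)$ and $|D\car_{\K(\tau)}|$ give to $B(x,1/m)$. It is therefore a Borel function of $(\tau,x)$.}
\end{Remark}

\Proof{Theorem \ref{main}} Let $(\rho_j)$ be given by Proposition \ref{sel}, and set $I_*(\tau)=\liminf_jI(\rho_j(\tau))$. The energies $\E_{\e_j}(\rho_j(t))$ converge to $\E(\K(t))$ for every $t$. By (\ref{ide}) and Fatou's lemma,
\begin{equation}\label{fatou}
\E(\K(t))+\int_s^tI_*(\tau)\,d\tau\le\E(\K(s))\qquad\mbox{for all }0\le s\le t .
\end{equation}
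In particular $I_*$ is finite a.e. At each time where it is finite, Proposition \ref{lsc} gives
\begin{equation}\label{per}
\Per(\K(\tau))\le4\big(I_*(\tau)+\capa(\K(\tau))\big),\qquad\int_{\partial^*\K(\tau)}\big(|\nabla u(\tau)|^2-1\big)^2d\HH\le I_*(\tau).
\end{equation}
Since $\capa(\K(\tau))\le\E(\K(s))$ for $\tau\ge s$, both estimates follow by integration.
\QED

\section{Asymptotic behaviour}\label{slong}

We keep the notation of Proposition \ref{sel} and Theorem \ref{main}.

\begin{Theorem}\label{long}
There are times $t_n\to+\infty$, an open set $G\in{\cal D}$ and a bounded set $E\supset G$ of finite perimeter such that
$$\car_{\K(t_n)}\to\car_E\ \mbox{ in }L^1,\qquad u(t_n)\to u_G\ \mbox{ in }H^1,\qquad\lim_{t\to+\infty}\E(\K(t))=|E|+\capa(G).$$
Moreover $|\nabla u_G|=1$ at $\HH$-a.e.\ point of $\partial^*E$, and
\begin{equation}\label{crit}
\int\big(|\nabla u_G|^2+\car_E\big)\dv X-2\,\nabla u_G\cdot DX\,\nabla u_G=0\qquad\forall X\in{\cal C}^\infty_c(\R^N\setminus S;\R^N).
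\end{equation}
\end{Theorem}

Identity (\ref{crit}) is the Bernoulli condition in the sense of domain variations, as in Weiss \cite{we}. To pass to the limit in the potentials, we must exclude a loss of capacity through small holes. This is the purpose of the following Hardy inequality, in which $0/0=0$ and $a/0=+\infty$ for $a>0$.

\begin{Lemma}\label{hardy}
There is a constant $C$ such that $\displaystyle\int_0^T\!\!\int\frac{u^2}{d^2}\,dx\,dt\le C(1+T)$ for all $T>0$.
\end{Lemma}

\Proof{Lemma \ref{hardy}} Fix $x\in U$ and a large $j$, and set $r(t)=d_{Z_j(t)}(x)$. By Lemma \ref{conf}, $r\le R_1$ and $r(t)+t$ is nondecreasing. Hence $r'+1\ge0$ a.e.\ and $\int_0^T(r'+1)\le R_1+T$.

Let $t>0$ be a point of differentiability of $r$ such that $\e_j\le r(t)<\delta_0/2$, and let $z$ be a point of $Z_j(t)$ nearest to $x$. Touching $r$ from below at $t$ by a ${\cal C}^1$ function, we deduce from (\ref{touch}) that $r'(t)\ge c_j(t,z)$.

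The ball $B(x,r(t))$ misses $S$, so $u_j(t)$ is harmonic in it. Harnack's inequality and Lemma \ref{bar}.2 with $\delta=r(t)/2$ give
$$r'(t)+1\ge c_j(t,z)+1\ge\gamma\,u_j(t,x)^2/r(t)^2,$$
where $\gamma>0$ depends only on $N$. When $r\ge\delta_0/2$ we simply have $u_j^2/r^2\le4/\delta_0^2$. Therefore
$$\int_0^T\car_{\{r\ge\e_j\}}\,\frac{u_j(t,x)^2}{r(t)^2}\,dt\le C(1+T).$$
We integrate over $U$, and conclude by Proposition \ref{sel} and Fatou's lemma.
\QED

\Proof{Theorem \ref{long}} By (\ref{fatou}), $I_*$ is integrable on $(0,+\infty)$. Together with Lemma \ref{hardy}, this provides times $t_n\to+\infty$ such that $I_*(t_n)\to0$ and $\int u(t_n)^2/d(t_n,\cdot)^2\le C$. By (\ref{per}), the sets $\K(t_n)$ have bounded perimeters. Along a subsequence,
$$\car_{\K(t_n)}\to\car_E\mbox{ in }L^1,\qquad u(t_n)\to v\mbox{ weakly in $H^1$ and a.e.},\qquad d(t_n,\cdot)\to d_\infty\mbox{ uniformly}.$$

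Let $G=\{d_\infty>0\}$, which belongs to ${\cal D}$ by Lemma \ref{conf}.1. Each compact subset of $G$ lies in $\K(t_n)$ for large $n$. So we may assume that $G\subset E$, and we have $\limsup_n\capa(\K(t_n))\le\capa(G)$.

By Fatou's lemma, $\int v^2/d_\infty^2<\infty$. Hence $v=0$ a.e.\ outside $G$, and $v\min(1,(md_\infty-1)_+)\to v$ in $H^1$ as $m\to\infty$. Thus $v\in H^1_0(G)$ and
$$\capa(G)\le\int|\nabla v|^2\le\liminf_n\capa(\K(t_n)).$$
It follows that $v=u_G$ and that $u(t_n)\to u_G$ strongly. The limit of the energy is identified by monotonicity.

By Proposition \ref{sel} we can choose $j=j(n)\to\infty$ so that the functions $\rho^n=\rho_j(t_n)$, with potentials $u^n$ and weights $W^n$, satisfy
$$\rho^n\to\car_E\mbox{ in }L^1,\qquad u^n\to u_G\mbox{ in }H^1,\qquad\int W^n(u^n)^2\to0,\qquad I(\rho^n)\to0 .$$
Proposition \ref{lsc} then gives $|\nabla u_G|=1$ a.e.\ on $\partial^*E$.

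To prove (\ref{crit}) we may assume that $X$ is supported in $U\setminus S$. We drop the indices. Multiplying the equation of $u$ by $2\lambda X\cdot\nabla u$ gives
$$\int\big(\lambda|\nabla u|^2+\lambda Wu^2+\rho\big)\dv X-2\lambda\nabla u\cdot DX\,\nabla u=\int c\,X\cdot\nabla\rho .$$
The left-hand side converges to that of (\ref{crit}). We show that the right-hand side tends to $0$.

For $0<\delta\le1/4$, let $\psi(s)={\rm sign}(s)\min(|s|,(2\delta-|s|)_+)$. Then $|s-\psi(s)|\le s^2/\delta$, so that
$$\Big|\int(c-\psi(c))\,X\cdot\nabla\rho\Big|\le C\,I(\rho)/\delta .$$
On the set $A=\{|c|<2\delta\}$, the function $u/\e$ takes its values in an interval $J\subset[1/2,2]$ of length at most $C\delta$. By (\ref{layer}), $\int_A(1-\rho)\le C\e$. By (\ref{test}) with $g'=\car_{\e J}$, $\int_A|\nabla u|^2\le C\delta\e$. Hence
$$\Big|\int\psi(c)\,X\cdot\nabla\rho\Big|=\Big|\int(1-\rho)\,\dv(\psi(c)X)\Big|\le C\int_A(1-\rho)\Big(1+\frac{|\nabla u|}\e\Big)\le C(\e+\sqrt\delta).$$
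We let $n\to\infty$ and then $\delta\to0$.
\QED

\section{Radial examples and optimality}\label{sex}

That merging components create discontinuities was already noted for droplets in \cite{fk}. Here we also use a tangential collision.

\begin{Proposition}\label{ex}
Let $S=\overline B(0,1)$.
\begin{enumerate}
\item There are a smooth open initial set and a time $T>0$ with the following properties. For $t\ne T$, $\K^+(t)$ is the closure of $\K^-(t)$. For both solutions, (\ref{edi}) is an equality with a positive integral when $s<t<T$, and it is strict when $s<T<t$.
\item There is a smooth open initial set for which $|\K^+\setminus\K^-|>0$. From this set starts an open supersolution ${\cal L}$, with $|\partial{\cal L}|=0$, whose closure is a subsolution and for which $t\mapsto\E(\overline{\cal L}(t))$ is strictly increasing on an interval.
\end{enumerate}
\end{Proposition}

\Proof{Proposition \ref{ex}} Write $B_r=B(0,r)$. The boundary slope of the potential of $B_r$ is
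$$q(r)=\Big(r^{N-1}\int_1^rs^{1-N}ds\Big)^{-1},$$
which decreases from $+\infty$ to $0$ on $(1,+\infty)$. Define $r_1<r_*$ by $q(r_1)^2=2$ and $q(r_*)=1$. A direct computation gives
\begin{equation}\label{rad}
\frac d{dr}\E(B_r)=(1-q(r)^2)\,\HH(\partial B_r).
\end{equation}

Let $1<r_0<a<b$, and let $r$ solve $r'=\lambda q(r)^2-1$ with $r(0)=r_0$. Suppose that there is a first time $T$ at which $r(T)=a+T$, and that $a+T<b-T$. Define an open tube ${\cal R}$ by
$${\cal R}(t)=B_{r(t)}\cup\{a+t<|x|<b-t\}\quad(t\le T),\qquad{\cal R}(t)=B_{R(t)}\quad(t>T),$$
where $R'=\lambda q(R)^2-1$ and $R(T)=b-T$.

The viscosity inequalities are easy to check for such tubes. Suppose that a regular tube touches one of the moving spheres from outside the set (resp.\ from inside). Looking at earlier times, we see that its velocity is at most (resp.\ at least) the left velocity of that piece of boundary. By the maximum principle, its value of $h_\lambda$ is at least that of the closed slice (resp.\ at most that of the open slice). The potential vanishes in an annulus which is disconnected from $S$. It follows that ${\cal R}$ is a supersolution and $\overline{\cal R}$ a subsolution of $V=h_\lambda$.

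Now take $\lambda=1$ and $r_0<r_1$. The function $r(t)-t$ reaches its maximum $a_1>r_0$ at the time when $r=r_1$.\smallskip

{\it First assertion.} Take $a\in(r_0,a_1)$ and $b$ large. Then $r'(T)>1$, so $T$ depends continuously on the parameters. Compare $\K^\pm$, by Theorem \ref{CL}.2, with the tubes of parameters
$$(\lambda,r_0,a,b)\pm\eta\,(1,1,-1,1),$$
and let $\eta\to0$. Together with Theorem \ref{CL}.1, this gives $\K^-(t)={\cal R}(t)$ and $\K^+(t)=\overline{{\cal R}(t)}$ for $t\ne T$.

By (\ref{rad}), the identity (\ref{had}) holds before and after $T$. Across $T$ the energy drops by $\capa(B_{a+T})-\capa(B_{b-T})>0$.\smallskip

{\it Second assertion.} Take $a=a_1$, so that $r(T)=r_1$, and choose $b$ with $r_1<b-T<r_*$. Let $T'=(b-a)/2>T$. Set
$${\cal L}(t)={\cal R}(t)\quad(t\le T),\qquad{\cal L}(t)=B_{b-t}\setminus\partial B_{a+t}\quad(T<t\le T'),$$
and after $T'$ let the ball ${\cal L}(T')$ evolve classically.

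On $(T,T']$ the inner ball moves with velocity $1\ge q(a+t)^2-1$, because $a+t\ge r_1$. Both sides of the annulus move with velocity $-1$. So ${\cal L}$ is a supersolution. On $[T,T']$ the slices of its closure are the balls $\overline{B_{b-t}}$, whose velocity is $-1$. So $\overline{\cal L}$ is a subsolution.

Since $b-t<r_*$, formula (\ref{rad}) shows that $\E(\overline{\cal L}(t))$ is strictly increasing on $[T,T']$. Finally $\K^-\subset{\cal L}$ and $\overline{\cal R}\subset\K^+$, while $R(t)>b-t$ on $(T,T']$. Hence $|\K^+\setminus\K^-|>0$.
\QED

\begin{Remark}{\rm Some questions remain open. We do not know whether jumps are the only cause of strict inequality in (\ref{edi}), nor whether the whole trajectory converges in Theorem \ref{long}. We have not proved that the extremal solutions satisfy (\ref{law}) in the sense of distributions.}
\end{Remark}

\end{document}
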